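\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Tori and fundamental groups of open Richardson varieties]
{On open tori and the fundamental group of\\ open Richardson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Li, Sottile, and Zhang proved that the open Richardson variety underlying Rietsch's mirror of a partial flag manifold of $SL(n,\CC)$ has fundamental group $\ZZ^{n-1}$, as predicted by Hori.
  We give a short, elementary proof.
  One induction along a reduced word shows that this variety contains an open torus and is the complement of $n{-}1$ irreducible hypersurfaces in an affine space.
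  The same argument works in every Lie type, and it proves their conjecture on the intersection of an arbitrary Schubert cell with the opposite big cell.
\end{abstract}

\maketitle

\section{Introduction}

The study of fundamental groups of hypersurface complements goes back to Zariski~\cite{Zar1,Zar2}.
For a hypersurface in affine space, the abelianization of this group is easy to find: it is free abelian, with one generator for each irreducible component.
The hard question is usually whether the group is abelian.
This note concerns hypersurface complements coming from flag manifolds, where that question has a quick answer.

Fix a simply-connected simple algebraic group $G$ over $\CC$ of rank $n{-}1$, with opposite Borel subgroups $B$ and $B^-$ and Weyl group $W$.
To elements $u\leq v$ of $W$ is attached the open Richardson variety
\[
   \mathring X_u^v\ :=\ (B^-uB/B)\,\cap\,(BvB/B)\ \subset\ G/B\,.
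\]
Let $P\supseteq B$ be a parabolic subgroup.
It is always understood that $P\neq G$, while $P=B$ is allowed.
Write $w_0$ and $w_P$ for the longest elements of the Weyl groups of $G$ and $P$.
The variety $\mathring X^{w_0}_{w_P}$ is isomorphic to the complement of an anti-canonical divisor in $G/P$~\cite{KLS}, and it carries Rietsch's Landau--Ginzburg mirror of the Langlands dual flag manifold~\cite{Rie}.
A prediction of Hori, recorded in~\cite[Assertion~1.2]{LSZ}, suggests that its fundamental group is $\ZZ^{n-1}$.
Li, Sottile, and Zhang confirmed this in type $A$.

\begin{thm}[{\cite[Theorem~1.3]{LSZ}}]\label{T:main}
  For $G=SL(n,\CC)$ and every $P$, we have $\pi_1(\mathring X^{w_0}_{w_P})\cong\ZZ^{n-1}$.
\end{thm}

Their proof, the only one we have found in the literature, compactifies the variety to a projective space and cuts with a general plane, in order to apply theorems of Zariski~\cite{Zar2} and Oka--Sakamoto~\cite{OS}.
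This requires the boundary divisors to be smooth in codimension one and generically transverse, with triple intersections of codimension three.
Checking these conditions takes the normality of projected Richardson varieties and, at infinity, a long analysis of the two highest homogeneous components of certain determinants~\cite[\S6]{LSZ}.

The proof below uses no compactification, and no information about the singularities or transversality of the boundary.
The variety contains a Zariski open torus, so its fundamental group is abelian, and it remains only to count hypersurfaces.
Both the torus and the count come from the effect of one column operation on the principal minors of a matrix.
The argument gives more.
For $v\in W$, let $\Gamma(v)$ be the set of indices $i$ such that the simple reflection $s_i$ occurs in some (equivalently, every) reduced expression of $v$.

\begin{thm}\label{T:general}
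  For every $G$ and every $v\in W$, we have $\pi_1(\mathring X^v_{\id})\cong\ZZ^{|\Gamma(v)|}$.
  Moreover, $\pi_1(\mathring X^{w_0}_{w_P})\cong\ZZ^{n-1}$ for every $P$.
\end{thm}

The first statement is~\cite[Conjecture~3.4]{LSZ}, and the second is Hori's prediction in all Lie types.

The ingredients are known, and the contribution here is to combine them and to give direct proofs.
Lemma~\ref{L:reduce} is~\cite[Proposition~2.1 and Lemma~3.7]{LSZ}, and that paper also views $\mathring X^v_{\id}$ as a hypersurface complement in a Schubert cell.
The torus is the open stratum of Deodhar's decomposition~\cite{Deo}; see also~\cite{MR}.
The polynomials we use appear as cluster variables on double Bott--Samelson cells~\cite{CGGLSS,SW}, and irreducibility statements like Lemma~\ref{L:key}(2) are proved by Shen and Weng~\cite[\S3]{SW}.
Bounding a fundamental group by that of an open torus is the standard method for toric varieties~\cite[\S3.2]{Ful}, and it is familiar for log Calabi--Yau varieties of cluster type, for which see~\cite{EFM}.
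The first Betti numbers of general open Richardson varieties are treated by Barkley, Gaetz, and Lam~\cite[\S4]{BGL}, using mixed Hodge theory.
Our proof relies on none of these works.

Section~\ref{S:Rich} reduces the problem to $\mathring X^v_{\id}$ and recalls coordinates on Schubert cells.
For $G=SL(n,\CC)$, we study the equations of the boundary in Section~\ref{S:Eq} and prove both theorems in Section~\ref{S:Pi}.
Section~\ref{S:Types}, which is not needed for Theorem~\ref{T:main}, extends the one lemma about matrices to the other Lie types.

\section{Open Richardson varieties}\label{S:Rich}

Put $[m]:=\{1,\dotsc,m\}$.
For $i\in[n{-}1]$, let $\alpha_i$ be the $i$th simple root and let $\varphi_i\colon SL(2,\CC)\to G$ be the associated homomorphism.
When $G=SL(n,\CC)$, we take $B$ and $B^-$ to be the upper and lower triangular matrices, and $\varphi_i$ inserts a $2\times2$ block into rows and columns $i,i{+}1$ of the identity matrix.

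\begin{lemma}\label{L:reduce}
  We have $\mathring X^{w_0}_{w_P}\cong\mathring X^{w_0w_P}_{\id}$ and $\Gamma(w_0w_P)=[n{-}1]$.
\end{lemma}

\begin{proof}
  Conjugation by $w_0$ exchanges $B$ and $B^-$, so left translation by a lift of $w_0$ gives the isomorphism.

  Every simple root has a positive coefficient in the highest root $\theta$, and $s_j$ does not alter the coefficient of $\alpha_i$ when $j\neq i$.
  Hence $u^{-1}\theta$ is a positive root whenever $\Gamma(u)\neq[n{-}1]$.
  This applies to $u=w_P$, since $P\neq G$.
  As $w_0\theta=-\theta$, the root $(w_0w_P)^{-1}\theta=-w_P^{-1}\theta$ is negative, and so $\Gamma(w_0w_P)=[n{-}1]$.
\end{proof}

For $t\in\CC$, set
\[
   b_i(t)\ :=\ \varphi_i\begin{pmatrix}t&-1\\1&0\end{pmatrix}
   \ =\ \varphi_i\begin{pmatrix}1&t\\0&1\end{pmatrix}\,
        \varphi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
This is an element of the root subgroup of $\alpha_i$ times a lift of $s_i$.
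Such products give the textbook coordinates on a Schubert cell.

\begin{prop}[{\cite[Lemma~8.3.6]{Spr}}]\label{P:cell}
  If $v=s_{i_1}\dotsb s_{i_l}$ is a reduced expression, then
  $(z_1,\dotsc,z_l)\mapsto b_{i_1}(z_1)\dotsb b_{i_l}(z_l)B$
  is an isomorphism from $\CC^l$ onto $BvB/B$.
\end{prop}

\section{Defining equations of the boundary}\label{S:Eq}

In this section and the next, $G=SL(n,\CC)$.
For $g\in G$, let $\Delta_j(g)$ be the upper left $j\times j$ minor, so that $\Delta_0=\Delta_n=1$.
Let $\Delta'_i(g)$ be the minor with rows $1,\dotsc,i$ and columns $1,\dotsc,i{-}1,i{+}1$.

\begin{lemma}\label{L:minors}
  Let $g\in G$.
  With $i$ and $j$ ranging over $[n{-}1]$, the following hold.
  \begin{enumerate}
   \item $g\in B^-B$ if and only if $\Delta_j(g)\neq0$ for all $j$.
   \item $\Delta_i(g\,b_i(t))=t\Delta_i(g)+\Delta'_i(g)$, and $\Delta_j(g\,b_i(t))=\Delta_j(g)$ for $j\neq i$.
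   \item If $\Delta_i(g)=\Delta'_i(g)=0$, then $\Delta_j(g)=0$ for some $j\neq i$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Statement (1) is the usual criterion for an $LU$ factorization.
  For (2), right multiplication by $b_i(t)$ replaces the columns $(c_i,c_{i+1})$ of $g$ by $(tc_i+c_{i+1},-c_i)$, an operation of determinant one, and fixes the other columns.

  For (3), suppose that $\Delta_{i-1}(g)\neq0$, and consider the upper left $i\times(i{+}1)$ submatrix of $g$.
  Its first $i{-}1$ columns are independent, and by hypothesis its last two columns lie in their span.
  Its $i$ rows are therefore dependent, so $\Delta_{i+1}(g)=0$.
  Thus one of $\Delta_{i\pm1}(g)$ vanishes, and it cannot be $\Delta_0$ or $\Delta_n$.
\end{proof}

Given a word $(i_1,\dotsc,i_l)$ with letters in $[n{-}1]$, put $g(z):=b_{i_1}(z_1)\dotsb b_{i_l}(z_l)$, and define
\[
   f_j(z)\ :=\ \Delta_j(g(z))
   \qquad\mbox{and}\qquad
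   Z\ :=\ \{z\in\CC^l\mid f_1(z)\dotsb f_{n-1}(z)\neq0\}\,.
\]
If the word is a reduced word for $v$, then Proposition~\ref{P:cell} and Lemma~\ref{L:minors}(1) give
\begin{equation}\label{E:Z}
   \mathring X^v_{\id}\ \cong\ Z\,.
\end{equation}

\begin{lemma}\label{L:key}
  For every word $(i_1,\dotsc,i_l)$, the following hold.
  \begin{enumerate}
   \item $Z$ has a Zariski open subset isomorphic to $(\CC^\times)^l$.
   \item If $j$ does not occur in the word, then $f_j=1$.
         The remaining $f_j$ are irreducible polynomials, no two of which are proportional.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Both statements hold for the empty word.
  Assume them for some word, and append a letter $i$, with new variable $t$.
  By Lemma~\ref{L:minors}(2), the $f_j$ with $j\neq i$ are unchanged, while $f_i$ is replaced by
  \[
     \tilde f_i\ =\ t f_i+h\,,\qquad\mbox{where } h(z):=\Delta'_i(g(z))\,.
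  \]

  (1) Let $\tilde Z\subset\CC^{l+1}$ be the variety of the longer word.
  The map $(z,t)\mapsto(z,\,tf_i(z)+h(z))$ is an isomorphism from the open subset of $\tilde Z$ where $f_i\neq0$ onto $Z\times\CC^\times$.
  By induction, this has an open subset isomorphic to $(\CC^\times)^{l+1}$.

  (2) Suppose that $f_i$ and $h$ have a common irreducible factor $p$.
  By Lemma~\ref{L:minors}(3), $\prod_{j\neq i}f_j$ vanishes wherever $p$ does.
  By the Nullstellensatz, $p$ then divides some $f_j$ with $j\neq i$.
  But $f_i$ and $f_j$ are coprime by induction, a contradiction.
  So $\tilde f_i$ has degree one in $t$ and coprime coefficients, which makes it irreducible.
  It is proportional to no $f_j$ with $j\neq i$, as these do not involve $t$.
\end{proof}

\begin{example}
  When $G/P$ is the Grassmannian of planes in $\CC^4$, we have $w_0w_P=s_2s_1s_3s_2$.
  As the four letters are appended, $(f_1,f_2,f_3)$ becomes in turn
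  \[
    (1,z_1,1)\,,\quad (z_2,z_1,1)\,,\quad (z_2,z_1,z_3)\,,\quad (z_2,\,z_1z_4-z_2z_3,\,z_3)\,.
  \]
  Thus $Z$ is the complement of three irreducible hypersurfaces in $\CC^4$.
  Its open subset $z_1\neq0$ is a torus with coordinates $z_1$, $z_2$, $z_3$, and $z_1z_4-z_2z_3$.
  \hfill$\diamond$
\end{example}

\section{Fundamental group of $\mathring X^v_{\id}$}\label{S:Pi}

We need two standard facts from topology (see e.g.~\cite[Chapter~4, \S1]{Dim}), whose short proofs we recall.

\begin{prop}\label{P:onto}
  If $U$ is a nonempty Zariski open subset of a smooth irreducible complex variety $Y$, then $\pi_1(U)\to\pi_1(Y)$ is surjective.
\end{prop}

\begin{proof}
  The set $Y\smallsetminus U$ is a finite union of submanifolds of real codimension at least two.
  A loop based in $U$ therefore misses it after a general small perturbation.
\end{proof}

\begin{prop}\label{P:H1}
  If a hypersurface $V\subset\CC^l$ has $m$ irreducible components, then $H_1(\CC^l\smallsetminus V;\ZZ)\cong\ZZ^m$.
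\end{prop}

\begin{proof}
  The smooth locus $V'$ of $V$ has $m$ connected components.
  With integer coefficients,
  \[
    H_1(\CC^l\smallsetminus V)\ \cong\ H_c^{2l-1}(\CC^l\smallsetminus V)\ \cong\
    H_c^{2l-2}(V)\ \cong\ H_c^{2l-2}(V')\ \cong\ H_0(V')\,.
  \]
  The outer isomorphisms are Poincar\'e duality.
  The inner ones come from the long exact sequence for cohomology with compact supports, since $H_c^k(\CC^l)=0$ for $k<2l$ and $V\smallsetminus V'$ has real dimension at most $2l-4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}, and of Theorem~\ref{T:general} for $SL(n,\CC)$]
  Choose a reduced word for $v$, and identify $\mathring X^v_{\id}$ with the open subset $Z$ of $\CC^l$ by~\eqref{E:Z}.
  By Lemma~\ref{L:key}(1) and Proposition~\ref{P:onto}, $\pi_1(Z)$ is a quotient of $\pi_1((\CC^\times)^l)=\ZZ^l$, so it is abelian.
  By Lemma~\ref{L:key}(2), $Z$ is the complement of $|\Gamma(v)|$ distinct irreducible hypersurfaces.
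  Proposition~\ref{P:H1} now gives
  \[
     \pi_1(\mathring X^v_{\id})\ \cong\ H_1(Z;\ZZ)\ \cong\ \ZZ^{|\Gamma(v)|}\,.
  \]
  Taking $v=w_0w_P$ and applying Lemma~\ref{L:reduce}, we obtain $\pi_1(\mathring X^{w_0}_{w_P})\cong\ZZ^{n-1}$.
\end{proof}

\begin{remark}
  The winding numbers of the $f_j$ with $j\in\Gamma(v)$ give an explicit isomorphism $\pi_1(Z)\to\ZZ^{\Gamma(v)}$.
  Indeed, a small loop around a general point of $\{f_j=0\}$ maps to the $j$th basis vector, and a surjection between free abelian groups of the same finite rank is bijective.
  \hfill$\diamond$
\end{remark}

\section{Proof of Lemma~\ref{L:minors} in other Lie types}\label{S:Types}

The hypothesis $G=SL(n,\CC)$ entered only through Lemma~\ref{L:minors}.
To finish the proof of Theorem~\ref{T:general}, it suffices to find, for any $G$, regular functions $\Delta_j$ and $\Delta'_j$ on $G$ that satisfy this lemma and have $\Delta_j(1)=1$.
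We use the generalized minors of Fomin and Zelevinsky~\cite{FZ}.
Let $e_j$ be a highest weight vector in the irreducible representation whose highest weight is the fundamental weight $\omega_j$.
Let $\Delta_j(g)$ be the coefficient of $e_j$ in the decomposition of $ge_j$ into weight vectors, and set $\Delta'_j(g):=\Delta_j(g\,b_j(0))$.

\begin{proof}[Proof of Lemma~\ref{L:minors} for arbitrary $G$]
  By the Bruhat decomposition, $g\in B^-wB$ for a unique $w\in W$.
  Multiplying $g$ on the left by $B^-$ or on the right by $B$ only rescales $\Delta_j(g)$ by a nonzero factor, so $\Delta_j(g)\neq0$ if and only if $w\omega_j=\omega_j$.
  The stabilizer of $\omega_j$ is generated by the $s_k$ with $k\neq j$.
  Hence
  \begin{equation}\label{E:vanish}
     \Delta_j(g)=0\quad\Longleftrightarrow\quad j\in\Gamma(w)\,,
  \end{equation}
  which proves (1).

  The group $\varphi_i(SL(2,\CC))$ fixes $e_j$ for $j\neq i$, and $e_i$ is the highest weight vector of a copy of its standard representation.
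  Thus $b_i(t)e_j=e_j$ for $j\neq i$, and $b_i(t)e_i=te_i+b_i(0)e_i$.
  This proves (2).

  For (3), suppose that $\Delta_i(g)=0$ and that $\Delta_j(g)\neq0$ for all $j\neq i$.
  Then $w=s_i$ by~\eqref{E:vanish}.
  Since $s_i$ permutes the positive roots other than $\alpha_i$, we have $s_iBs_i^{-1}\subset U_{-\alpha_i}B$, where $U_{-\alpha_i}\subset B^-$ is the root subgroup of $-\alpha_i$.
  Therefore $g\,b_i(0)\in B^-s_iBs_i\subset B^-B$, and $\Delta'_i(g)\neq0$ by (1).
\end{proof}

\end{document}
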